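\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sgn}{\operatorname{sign}}
\renewcommand{\epsilon}{\varepsilon}

\title{Grothendieck's Constant Exceeds $1.774$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the real Grothendieck constant satisfies $K_G>1.7741$. The
previous record, $1.773$, is a computer-assisted bound of Heilman, Jones and
Malavolta. Our proof uses no computer certificate. We also find the exact range
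of $\beta\geq0$ for which half spaces attain the $\infty\to1$ norm of the
Hermite multiplier $P_1-\beta P_3$.
\end{abstract}

\maketitle

\section{Introduction}

The real Grothendieck constant $K_G$ is the least $K$ such that
\begin{equation}\label{groeq}
\sum_{i,j}a_{ij}\langle u_i,v_j\rangle\leq
K\max_{\epsilon_i,\delta_j\in\{-1,1\}}\sum_{i,j}a_{ij}\epsilon_i\delta_j
\end{equation}
for all finite real matrices $(a_{ij})$ and all unit vectors $u_i,v_j$ in a
real Hilbert space. Grothendieck \cite{G53} proved that it is finite. Its value
is unknown. See \cite{P12} for its role in analysis, optimization and quantum
information.

\subsection{Upper Bounds on \texorpdfstring{$K_G$}{KG}}
Krivine \cite{K77} proved $K_G\leq\pi/(2\log(1+\sqrt2))=1.7822\ldots$, and
Braverman, Makarychev, Makarychev and Naor \cite{BMMN} showed that this
inequality is strict. Several explicit improvements appeared in 2026. The best
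one we know of is $K_G\leq1.7799$, due to Heilman, Jones and Malavolta
\cite{HJM}, whose numerical experiments point to $K_G\approx1.779$.

\subsection{Lower Bounds on \texorpdfstring{$K_G$}{KG}}
Davie \cite{D84} and Reeds \cite{R91} proved $K_G\geq1.6769\ldots$. By adding a
small cubic term to their operator, Heilman \cite{H26} gained $10^{-26}$, and
Jones and Malavolta \cite{JM} independently gained $10^{-12}$. Saha, Li, Xue,
Chaudhuri, Klivans, Kothari and Meka \cite{S26} then reached
$6\pi/11=1.7135\ldots$. Most recently, \cite{HJM} proved $K_G\geq1.773$ by a
reduction to thousands of machine-verified inequalities.

\subsection{Brief Review of the Operator Method}
Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, and let $P_j$ be the
orthogonal projection of $L_2(\gamma_n)$ onto the span $\cH_j$ of the Hermite
polynomials of degree $j$. Put
\[
R_\beta=P_1-\beta P_3,\qquad
\|R_\beta\|_{\infty\to1}=\sup_{n\geq1}\ \sup_{f,g\colon\R^n\to\{-1,1\}}
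\langle f,R_\beta g\rangle .
\]
Let $u(x)=x/|x|$. Approximating $u$ by simple functions in \eqref{groeq} gives
$\sum_j\langle u_j,R_\beta u_j\rangle\leq K_G\|R_\beta\|_{\infty\to1}$. Since
$\sum_j\|P_1u_j\|_2^2=(\E|x|)^2/n\to1$, the left side tends to $1$. Hence
\begin{equation}\label{klb}
K_G\geq1/\|R_\beta\|_{\infty\to1}.
\end{equation}
The inequality behind the bound $6\pi/11$ in \cite{S26} amounts to
$\|R_{1/2}\|_{\infty\to1}=\frac2\pi\cdot\frac{11}{12}$. A complex analogue of
$R_\beta$ is used in \cite{HJMc}.

\subsection{Our Contribution}

\begin{theorem}[\textbf{Main}]\label{mainthm}
We have $\|R_{7/10}\|_{\infty\to1}\leq\frac2\pi\cdot0.8854$. Consequently
\[
K_G\geq\frac{\pi}{1.7708}>1.7741 .
\]
\end{theorem}

The half space $f=g=\sgn(x_1)$ has value $\frac2\pi(1-\beta/6)$. We determine
exactly when it is optimal, extending the range $\beta\leq1/2$ of \cite{S26}.

\begin{theorem}\label{exactthm}
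For $\beta\geq0$, we have $\|R_\beta\|_{\infty\to1}=\frac2\pi(1-\beta/6)$ if
and only if $\beta\leq2/3$.
\end{theorem}

Both results rest on the following inequality, whose constant is optimal by the
central limit theorem.

\begin{theorem}\label{chaosthm}
For every $n$ and every $p\in\cH_3$, we have $\|p\|_1\leq\sqrt{2/\pi}\,\|p\|_2$.
\end{theorem}

The corresponding statement for every degree is asserted in
\cite[Example 3.1]{HJM}. We do not rely on that assertion, and we prove the
cubic case in full.

\subsection{Technical Challenges}
We follow \cite{S26} in writing $h=(f+g)/2$, $k=(f-g)/2$ and slicing along the
direction of $P_1h$. Two problems arise when $\beta=7/10$.

First, Bessel's inequality is too weak to bound $\|P_3k\|_2$. We replace it by
Theorem \ref{chaosthm}. That theorem is proved with identities in the style of
the Malliavin--Stein method \cite{NP} and its iterated gradient form
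\cite{L12}. To apply it, we realize auxiliary Gaussians as limits of higher
degree Hermite polynomials, as in \cite{S26,HJM}.

Second, $P_3k$ has components that involve both the slicing direction and the
other directions. Slice by slice, they are too large to neglect near the
optimum. In Section \ref{secnear} we offset them against transverse components
of the negative term $-\beta\|P_3h\|_2^2$.

The numerical input consists of two short tables of values of classical
functions and a few elementary inequalities in one variable.

\subsection{Organization}
Section \ref{secchaos} proves Theorem \ref{chaosthm}. Section \ref{secslice}
sets up the slices and bounds $\langle f,R_{7/10}g\rangle$ when $P_1h$ is
small. Sections \ref{secnear} and \ref{secmid} give bounds for large and for
intermediate $P_1h$. Section \ref{secmain} combines the three bounds.

\subsection{Conclusions and Future Directions}
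We do not determine $K_G$, nor the exact norm of $R_\beta$ at the best $\beta$.
Little room is left within this family: by \eqref{ceiling} below, \eqref{klb}
cannot give more than $1.7757$ for any $\beta$. Hermite levels above three
would be needed to approach $1.779$ in this way.

\subsection{Summary of Notation}
\begin{itemize}
\item $\nu=\sqrt{2/\pi}$ and $q=7/10$. Also $t_\pm=\max(\pm t,0)$.
\item $H_j$ is the monic Hermite polynomial of degree $j$.
\item $\E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|=\|\cdot\|_2$ refer to
standard Gaussian measure.
\item $dm=\frac12e^{-x^2/2}dx$ on $\R$, and $d\mu=e^{-x^2/2}dx$ on
$(0,\infty)$.
\item $I(\tau)=e^{-\tau^2/2}$ and
$\Sigma(\tau)=\int_0^\tau x^3d\mu=2-(2+\tau^2)I(\tau)$.
\end{itemize}

\section{The Third Chaos}\label{secchaos}

Let $L=\Delta-x\cdot\nabla$, and let $L_0$ be the same operator on $\R$. Fix
$p\in\cH_3$ with $\|p\|=1$, and write subscripts for its partial derivatives.
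Define
\[
g_1=\tfrac13|\nabla p|^2-1,\qquad g_2=\tfrac16\sum_{i,j}p_{ij}^2-1 .
\]
Both have mean zero. Since $p_i\in\cH_2$ and $p_{ij}\in\cH_1$, we have
$Lg_1=4(g_2-g_1)$ and $Lg_2=-2g_2$. After a rotation,
$\sum_{i,j}p_{ijk}p_{ijl}=6\lambda_k\delta_{kl}$. Then
$g_2=\sum_i\lambda_i(x_i^2-1)$ and $\E p_i^2=3\lambda_i$. Put
\[
V=\E g_2^2=2\sum_i\lambda_i^2>0,\qquad \zeta=\sum_i\lambda_ip_{ii}\in\cH_1 .
\]

For $a>0$ let
\[
D_a(s)=\int_0^\infty t^{a-1}e^{-st-t^2/2}dt,\qquad
U_a(s)=\frac{D_a(|s|)}{D_{a+1}(0)} .
\]
Integration by parts gives $D_{a+2}+sD_{a+1}=aD_a$. Therefore, as
distributions,
\begin{equation}\label{resolvent}
(a-L_0)U_a=2\delta_0,\qquad U_a''=(a+1)U_{a+2}-2\delta_0 .
\end{equation}
Write $X=U_{2/3}$, $Y=U_{4/3}$, $Z=U_4$, and
\[
A=0.1X+0.9Z,\qquad B=0.2X+0.25Y-0.45Z .
\]

\begin{lemma}\label{idlem}
We have $\E g_1g_2=2V$ and
\begin{align}
\E|p|-\nu&=\E[B(p)g_1g_2-A(p)g_1^2],\label{id1}\\
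\E[g_2|p|]&=\E[Y(p)g_1g_2],\qquad
\E[\zeta\sgn p]=\E[X'(p)g_1\zeta].\label{id2}
\end{align}
\end{lemma}

\begin{proof}
The first claim follows from $\E[g_2Lg_1]=\E[g_1Lg_2]$. If $\chi$ is $C^1$ with
Lipschitz derivative, then $L(\chi(p))=3(L_0\chi)(p)+3g_1\chi''(p)$ almost
everywhere. So for every polynomial $F$,
\begin{equation}\label{ibp}
\E[F\,(L_0\chi)(p)]+\E[Fg_1\chi''(p)]=\tfrac13\E[\chi(p)LF].
\end{equation}
We use this with \eqref{resolvent} and the rule $(L_0\chi)''=(L_0-2)\chi''$.

Take $F=1$ and $\chi$ even with $\chi''=U_2$. Then $-L_0\chi=|s|-\nu$, where the
constant is fixed because $L_0\chi$ has Gaussian mean zero. Hence
$\E|p|-\nu=\E[g_1U_2(p)]$.

Next take $F=g_1$ and $\chi=\varphi$ even with $\varphi''=A$. Since
$(L_0-\frac23)A=3Z-2\delta_0=U_2''$, the function $(L_0+\frac43)\varphi-U_2$ is
constant. Hence
\[
\E[g_1U_2(p)]=\tfrac43\E[g_2\varphi(p)]-\E[A(p)g_1^2].
\]
With $F=g_2$, \eqref{ibp} says that $\E[g_2\Phi(p)]=\E[g_1g_2\chi''(p)]$
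whenever $\Phi,\chi$ are even and $\Phi''=(\frac43-L_0)\chi''$. Now
$(\frac43-L_0)B=\frac43A$ and $(\frac43-L_0)Y=2\delta_0$. This gives
\eqref{id1} and the first part of \eqref{id2}.

Finally take $F=\zeta$ and $\chi$ odd with $\chi''=X'$. Since
$(\frac53-L_0)X'=2\delta_0'$, the function $-(L_0+\frac13)\chi-\sgn$ is linear.
As $\E\zeta p=0$, the second part of \eqref{id2} follows.
\end{proof}

\begin{lemma}\label{maxlem}
Suppose $p$ maximizes $\E|p|$ on the unit sphere of $\cH_3$, and that
$\alpha=\E|p|\geq\nu$. Then
\[
\E[g_2|p|]=\tfrac32\alpha V+\E[\zeta\sgn p],\qquad \E\zeta^2\leq1.7V .
\]
\end{lemma}

\begin{proof}
Let $f=\sgn p$. Maximality gives $\|P_3f\|\leq\alpha=\langle f,p\rangle$, so
$P_3f=\alpha p$. The polynomial $x_ip_i-p_{ii}$ lies in $\cH_3$, and its inner
product with $p$ is $\E p_i^2=3\lambda_i$. Thus
\[
\E[(x_i^2-1)|p|]=\E[fx_ip_i]=3\alpha\lambda_i+\E[fp_{ii}].
\]
Multiplying by $\lambda_i$ and summing proves the identity.

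Assume $\lambda_1$ is the largest $\lambda_i$. The matrix
$(p_{ijk})_{(i,j),k}$ has norm $\sqrt{6\lambda_1}$, so
$\E\zeta^2\leq3\lambda_1V$. Write $p=\sum_{j=0}^3H_j(x_1)r_j/\sqrt{j!}$, where
$r_j\in\cH_{3-j}$ does not depend on $x_1$, and let $c_j=\|r_j\|^2$. Then
$\sum c_j=1$ and $\sum jc_j=3\lambda_1$. Put
$r=\sum_j(j+2)H_j(x_1)r_j/\sqrt{j!}$. For $j=0,1,2,3$, the numbers
$(j+2)\E[H_j(x_1)^2e^{-x_1^2/4}]/j!$ equal $\sqrt{2/3}$ times
$2,2,2,\frac{55}{27}$. Since the $r_j$ are orthogonal,
\[
\alpha^2(3\lambda_1+2)^2=\langle f,r\rangle^2
\leq\E e^{x_1^2/4}\cdot\E[r^2e^{-x_1^2/4}]
\leq\frac2{\sqrt3}\cdot\frac{55}{27}\,(3\lambda_1+2).
\]
Using $\alpha^2\geq2/\pi$, we get $3\lambda_1<1.7$.
\end{proof}

\begin{lemma}\label{numlem}
Let $W=0.12+B+0.2Y=0.12+0.2X+0.45(Y-Z)$ and $J=|X'|$. Then for $s>0$,
\[
\frac{W(s)^2}{0.407+5.3\cdot10^{-5}s^2}+J(s)^2\leq4A(s).
\]
\end{lemma}

\begin{proof}
On $(0,\infty)$ the functions $X,Y,Z,J$ are completely monotone. Also
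$-U_a'(s)=D_{a+1}(s)/D_{a+1}(0)$ decreases in $a$, so $Y-Z$ decreases to zero.
Hence $0<W\leq W(0)<0.681$. The function $\Xi=4A-J^2-W^2/0.407$ therefore
satisfies
\[
\Xi''\leq K:=0.4X''+5.2Z'',
\]
and $K$ is decreasing. Table \ref{tab1} lists values of these functions. They
can be computed from the Taylor series of $U_a''=sU_a'+aU_a$, with
$U_a(0)=\Gamma(\frac a2)/(\sqrt2\,\Gamma(\frac{a+1}2))$ and $U_a'(0+)=-1$. For
consecutive entries $s<s'$ the table shows that
$\min(\Xi(s),\Xi(s'))>K(s)(s'-s)^2/8$. Hence $\Xi>0$ on $[0,5]$.

\begin{table}[ht]
\small
\begin{tabular}{l|cccc|ll}
$s$&$X$&$Y$&$Z$&$J$&$\Xi\geq$&$K\leq$\\ \hline
0&1.6782&1.0321&0.5319&1.0000&0.44&11.6\\
0.25&1.4592&0.8197&0.3372&0.7655&0.23&6.6\\
0.5&1.2897&0.6653&0.2197&0.5997&0.12&3.9\\
0.75&1.1556&0.5503&0.1467&0.4796&0.062&2.4\\
1&1.0474&0.4628&0.1003&0.3905&0.031&1.5\\
1.25&0.9585&0.3949&0.0701&0.3232&0.016&0.93\\
1.5&0.8845&0.3413&0.0500&0.2713&0.0099&0.61\\
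1.75&0.8220&0.2983&0.0363&0.2307&0.0084&0.41\\
2&0.7685&0.2633&0.0268&0.1984&0.0094&0.28\\
2.5&0.6819&0.2103&0.0153&0.1510&0.013&0.15\\
3&0.6150&0.1728&0.0092&0.1188&0.018&0.08\\
4&0.5181&0.1242&0.0038&0.0791&0.024&0.04\\
5&0.4511&0.0948&0.0018&0.0568&0.027&
\end{tabular}
\medskip
\caption{Values for Lemma \ref{numlem}. The entries for $X,Y,Z,J$ are accurate
to $10^{-4}$.}\label{tab1}
\end{table}

Now let $s\geq5$. From $1-t^2/2\leq e^{-t^2/2}\leq1$ we get
$X\geq1.316s^{-2/3}$ and $Y\leq0.858s^{-4/3}\leq X^2/2$. Also
$J\leq2X/(3s)$ and $X<0.452$. Thus
\[
\frac{W^2}{4A-J^2}\leq\frac{(0.12+0.2X+0.225X^2)^2}{0.4X-0.018X^2}.
\]
For $0.15\leq X\leq0.452$ the right side is at most $0.407$. Indeed, after
clearing the denominator this is a convex condition on $X$, and it holds at both
endpoints. For $X\leq0.15$ the right side is at most
\[
\frac{(0.12+0.234X)^2}{0.397X}\leq0.0276s^{2/3}+0.163
\leq0.407+5.3\cdot10^{-5}s^2 .\qedhere
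\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaosthm}]
Fix $n$, let $p$ be a maximizer, and suppose that $\alpha=\E|p|\geq\nu$. By
\eqref{id2} and Lemma \ref{maxlem},
$\E[g_1(Y(p)g_2-X'(p)\zeta)]=\frac32\alpha V$. Add $0.2$ times this identity,
and $0.12$ times $\E g_1g_2=2V$, to \eqref{id1}. This gives
\begin{align*}
\alpha-\nu+(0.24+0.3\alpha)V
&=\E\big[g_1\big(W(p)g_2-0.2X'(p)\zeta\big)-A(p)g_1^2\big]\\
&\leq\E\frac{(W(p)g_2-0.2X'(p)\zeta)^2}{4A(p)}\\
&\leq\E\big[(0.407+5.3\cdot10^{-5}p^2)g_2^2+0.04\zeta^2\big],
\end{align*}
where the last step is Cauchy--Schwarz and Lemma \ref{numlem}. We have
$\E g_2^4=3V^2+48\sum\lambda_i^4\leq15V^2$. The product formula for multiple
Wiener integrals \cite{NP} gives
\[
\E p^4\leq\sum_{j=0}^3\binom3j^2\binom{6-2j}{3-j}=93 .
\]
So $\E p^2g_2^2\leq37.4V$, and the right side above is at most
$(0.407+0.002+0.068)V=0.477V$. The left side is at least
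$(0.24+0.3\nu)V>0.479V$. This is a contradiction.
\end{proof}

\begin{cor}\label{chaoscor}
Let $p\in\cH_3$, let $b\geq0$, and let $G$ be an independent standard Gaussian.
Then
\[
\E|p+bG|\leq\nu\sqrt{\|p\|^2+b^2},\qquad
\E\max(|p|,b|x_1|)\leq\nu\sqrt{\|p\|^2+b^2/\nu^2}.
\]
\end{cor}

\begin{proof}
With new variables $z_i$, let $G_{j,N}=(j!N)^{-1/2}\sum_{i\leq N}H_j(z_i)$. Apply
Theorem \ref{chaosthm} to $p+bG_{3,N}$ and to $p+bx_1G_{2,N}/\nu$, and let
$N\to\infty$. For the second claim, use also
$\E_G|p+bx_1G/\nu|\geq\max(|p|,b|x_1|)$.
\end{proof}

\section{Slices}\label{secslice}

Fix $f,g\colon\R^n\to\{-1,1\}$ with $n\geq2$. Let $h=(f+g)/2$ and $k=(f-g)/2$,
so that $|h|+|k|=1$. Put
\[
\cV=\nu^{-2}\langle f,R_qg\rangle
=\nu^{-2}\big(\|P_1h\|^2-q\|P_3h\|^2-\|P_1k\|^2+q\|P_3k\|^2\big).
\]
Choose coordinates $(x,y)\in\R\times\R^{n-1}$ with $P_1h=\nu ax$ and
$0\leq a\leq1$. For a function $\phi$ let $\phi_j(y)=\int\phi(x,y)H_j(x)\,dm(x)$.
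Then $P_1h_0=0$ and $\E h_1=a$. Also
\[
\nu^{-2}\|P_d\phi\|^2=\sum_{j\leq d}\|P_{d-j}\phi_j\|^2/j!,
\]
where the projections on the right act in $y$.

The function $\xi=1-\sgn(x)h$ satisfies $\xi\geq|k|$. Define
\[
t(y)=\int|x|\xi\,dm=1-h_1(y),\qquad T=\E t=1-a,\qquad S=\E\int|x|^3\xi\,dm,
\]
and
\[
\eta=-\E h_3=1-3T+S,\qquad N=a^2-\tfrac q6\eta^2,\qquad
\rho=\|P_3k_0\|,\qquad\Theta=\rho^2+\E k_1^2 .
\]
Since $\|P_2k_1\|^2\leq\E k_1^2-(\E k_1)^2$, we have
\begin{equation}\label{master}
\cV\leq N+q\Theta+\cV_o+\cV_e,
\end{equation}
where
\begin{align*}
\cV_o&=\tfrac q6(\E k_3)^2-(1+q)(\E k_1)^2,\\
\cV_e&=\tfrac q2\|P_1k_2\|^2-\|P_1k_0\|^2-\tfrac q2\|P_1h_2\|^2-q\|P_2t\|^2 .
\end{align*}
We will bound these using the following consequence of Cauchy--Schwarz, valid
for $c_1,c_2>0$ and $c_1\lambda^2<c_2$:
\begin{equation}\label{revcs}
c_1|u|^2-c_2|v|^2\leq\frac{c_1c_2}{c_2-c_1\lambda^2}\,|u+\lambda v|^2 .
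\end{equation}

Our first bound on $\cV$ is useful when $a$ is small.

\begin{prop}\label{farprop}
$\cV\leq\mathsf F:=0.7+0.55437a^2-\frac7{60}\eta^2$.
\end{prop}

\begin{proof}
For $p\in\cH_3$ and $b\geq0$ we have
$\langle k,p\rangle+b\nu a\leq\E\max(|p|,b|x|)$. Corollary \ref{chaoscor} then
gives $\nu^{-2}\|P_3k\|^2+\nu^2a^2\leq1$. Hence $\cV\leq N+q(1-\nu^2a^2)$.
\end{proof}

Now fix $y$ and regard $k$ as a function $\R\to\{-1,0,1\}$. Define
$\tau=\tau(y)\in[0,\infty]$ by $\int_0^\tau d\mu=|k_0|$. For $c\geq0$ let
$\ell_c(x)=x+cx^3$, and define the \emph{excess}
\[
\cE_c=\int|\ell_c||k|\,dm-\big(1-I(\tau)+c\Sigma(\tau)\big).
\]
The subtracted quantity is the value of the integral for the strip
$k=1_{\{|x|<\tau\}}$. Since $|k|\leq\xi$,
\begin{equation}\label{cost}
\E\big[1-I(\tau)+c\Sigma(\tau)+\cE_c\big]\leq T+cS .
\end{equation}
In inequalities about one slice we may assume $k_0\geq0$, by changing the sign
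of $k$. The case $\tau=\infty$ is $k\equiv1$, where these inequalities are
checked directly.

Let $k_e,k_o$ be the even and odd parts of the slice, restricted to $x>0$. The
pair $(k_e,|k_o|)$ takes only the values $(\pm1,0)$, $(\pm\frac12,\frac12)$,
$(0,0)$ and $(0,1)$. Let $\Omega=\{|k_o|=1\}$. With $\ell=\ell_c$, define
\begin{gather*}
\delta_+=|\ell-\ell(\tau)|\,\big((k_e)_+1_{x>\tau}+(1-k_e)1_{x<\tau}\big),
\qquad\delta_-=\ell\,(k_e)_-,\\
\delta_*=\ell\,1_\Omega+\min(\ell,\ell(\tau))\,(k_e)_- .
\end{gather*}
Their sum is $\ell\max(|k_e|,|k_o|)-\ell(\tau)k_e+(\ell(\tau)-\ell)_+$.
Therefore
\begin{equation}\label{decomp}
\cE_c=\int(\delta_++\delta_-+\delta_*)\,d\mu .
\end{equation}
Each of the three densities is nonnegative and nondecreasing in $c$. In
particular $\cE_c\geq\cE_0\geq0$.

\begin{lemma}\label{k1lem}
On every slice, $k_1^2\leq\frac32\cE_0$.
\end{lemma}

\begin{proof}
By reflection we may assume $k_1\geq0$. For $v\geq0$,
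\[
vk_1-\cE_0\leq\Lambda(v):=\int(|\tau+vx|-|x|)_+dm-\int(\tau-|x|)_+dm .
\]
It suffices to show $\Lambda(v)\leq\frac38v^2$ and then take $v=\frac43k_1$.
For $0<v<1$ and $u=\tau/(1-v^2)$,
\[
\Lambda'(v)=\tfrac12\big(e^{-u^2(1-v)^2/2}-e^{-u^2(1+v)^2/2}\big)
=e^{-u^2(1+v^2)/2}\sinh(u^2v)\leq\tfrac12 .
\]
As a function of $u$ this is largest at $u^2=\frac1v\log\frac{1+v}{1-v}$, which
is less than $3$ if $v\leq\frac23$. For $u^2\leq3$, the bound
$\sinh z\leq ze^{z^2/6}$ gives $\Lambda'\leq vu^2e^{-u^2/2}\leq2v/e$. So
$\Lambda'\leq\min(\frac34v,\frac12)$ on $(0,1)$. This proves the claim for
$v\leq1$, and it gives $\Lambda(1)\leq\frac13$. For $v\geq1$ we have
$\Lambda'\leq1$, so $\Lambda(v)\leq v-\frac23\leq\frac38v^2$.
\end{proof}

\begin{lemma}\label{thetalem}
Let $U=\E I(\tau)$. Then $\rho^2+U^2\leq1$ and
\begin{equation}\label{theta1}
\Theta\leq1-a^2+(T-\tfrac14)_+^2 .
\end{equation}
If $T\leq0.11$, then also
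\begin{equation}\label{theta2}
\Theta\leq1-a^2+\tfrac53(0.15S-0.44T^2+0.94T^3).
\end{equation}
\end{lemma}

\begin{proof}
Testing against a shifted sign function shows that
$\int|s+bx|\,dm\geq sk_0+bI(\tau)$ for all real $s$ and $b\geq0$. Take $s=p(y)$
with $p\in\cH_3$. Corollary \ref{chaoscor} gives
$\langle k_0,p\rangle+bU\leq\sqrt{\|p\|^2+b^2}$, so $\rho^2+U^2\leq1$.

By \eqref{cost} and Lemma \ref{k1lem}, $\E k_1^2\leq\frac32(U-a)$. Hence
$U\geq a$ and $\Theta\leq1-a^2+(U-a)(\frac32-U-a)$. This implies
\eqref{theta1}.

For \eqref{theta2}, take $c=0.15$ and let $\psi(s)=\int(|s|-|\ell_c|)_+dm$. Then
\begin{equation}\label{young}
1-I(\tau)+c\Sigma(\tau)\geq sk_0-\psi(s)\qquad\text{for all }s\in\R .
\end{equation}
We have $\psi''(s)=e^{-u/2}/(1+3cu)$, where $u(1+cu)^2=s^2$. As a function of
$v=s^2$, the quantity $u$ solves $u'=1/((1+cu)(1+3cu))$, whose right side is
completely monotone in $u$. By Fa\`a di Bruno's formula and induction, $u'$ is
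completely monotone in $v$. Hence so is $\psi''$. By Bernstein's theorem,
$\psi''(s)=\E e^{-\Lambda s^2}$ for some random variable $\Lambda\geq0$.
Expanding at $s=0$ gives $\E\Lambda=0.95$ and $\E\Lambda^2=1.675$.

Let $\lambda=1.675/0.95$ and $\theta=0.95/\lambda=0.5388\ldots$. As in Bennett's
inequality, $e^{-\Lambda s^2}$ lies below the quadratic in $\Lambda$ that agrees
with it at $0$ and is tangent to it at $\lambda$. Taking expectations gives
\[
\psi''(s)\leq1-\theta+\theta e^{-\lambda s^2}.
\]
With $b^2=1/(2\lambda)$, two integrations give
$\psi(s)\leq\frac{1-\theta}2s^2+\theta(\frac b\nu\E|s+bG|-b^2)$. So by Corollary
\ref{chaoscor}, every $p\in\cH_3$ with $\|p\|=\sigma$ satisfies
\[
\E\psi(p)\leq\Psi(\sigma):=\tfrac{1-\theta}2\sigma^2
+\theta\big(b\sqrt{b^2+\sigma^2}-b^2\big).
\]
Choose $\sigma$ with $\Psi'(\sigma)=\rho$, and choose $p$ with $\|p\|=\sigma$
and $\langle p,k_0\rangle=\sigma\rho$. By \eqref{cost}, \eqref{young} and Lemma
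\ref{k1lem},
\[
T+cS\geq\sigma\rho-\Psi(\sigma)+\tfrac23\E k_1^2 .
\]
Put $d=1-b/\sqrt{b^2+\sigma^2}$, so that $\rho=\sigma(1-\theta d)$. By
\eqref{theta1}, $\rho^2\leq\Theta\leq0.208$, which forces $d\leq0.31$. A direct
calculation gives
\[
\sigma\rho-\Psi(\sigma)=\frac{\rho^2}2+0.2375\rho^4\cdot
\frac{1+\theta(1-\theta)d^2/(1-\theta d)^2}
{\Big(1+\frac{\theta d^2-(2\theta-1)d}{2(1-d)}\Big)^2}.
\]
For $d\leq0.31$ the last fraction is at least
$(1+0.248d^2+0.267d^3)/(1+0.423d^2)\geq0.99$. Let $\phi(z)=z/2+0.235z^2$. Since
$\phi'\leq\frac35$ on $[0,0.208]$, we conclude that
\[
T+cS\geq\phi(\rho^2)+\tfrac23\E k_1^2\geq\phi(\Theta)
\geq\phi(1-a^2)-\tfrac35(1-a^2-\Theta).
\]
Finally $\phi(1-a^2)=\phi(2T-T^2)\geq T+0.44T^2-0.94T^3$, which gives
\eqref{theta2}.
\end{proof}

\section{A Bound Near Half Spaces}\label{secnear}

\begin{prop}\label{nearprop}
$\cV\leq N+q\Theta+\frac7{13}ST+\frac{35}{169}S^2+0.134(S-T)_+^2$.
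\end{prop}

\begin{proof}
We may assume $S>0$, since otherwise $f=g=\sgn(x)$. Define $t_f,S_f$ and
$t_g,S_g$ as we defined $t,S$, with $f$ or $g$ in place of $h$. Then
$t=(t_f+t_g)/2$ and $S=(S_f+S_g)/2$. Write $\sqrt{S_fS_g}=(1-v)S$ with
$0\leq v\leq1$. We have $\E k_3+3\E k_1=(S_g-S_f)/2$, so \eqref{revcs} with
$\lambda=3$ gives
\begin{equation}\label{oddnear}
\cV_o\leq\tfrac{119}{390}(S^2-S_fS_g)=\tfrac{119}{390}(2v-v^2)S^2 .
\end{equation}

Let $w_\phi=P_1\int\phi x^2dm=P_1(\phi_2+\phi_0)$. Recall that $P_1h_0=0$. By
\eqref{revcs} with $\lambda=1$,
\[
\cV_e\leq\tfrac7{13}\|w_k\|^2-\tfrac7{20}\|w_h\|^2-q\|P_2t\|^2 .
\]
Choose a linear function $z$ of $y$ with $\|z\|=1$ and $w_k=\|w_k\|z$. Put
$X_f=\langle z,w_f\rangle$ and $X_g=\langle z,w_g\rangle$. Then
$\|w_k\|=(X_f-X_g)/2$ and $\|w_h\|\geq|X_f+X_g|/2$. Therefore
\[
\tfrac7{13}\|w_k\|^2-\tfrac7{20}\|w_h\|^2
\leq\big(\tfrac7{13}-\tfrac7{20}\big)\frac{(X_f-X_g)^2}4-\tfrac7{20}X_fX_g .
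\]
Let $\xi_f=1-\sgn(x)f\geq0$. Since $\int\sgn(x)x^2dm=0$, Cauchy--Schwarz gives
\[
X_f^2\leq\Big(\E\int|z|\,x^2\xi_f\,dm\Big)^2\leq S_f\,\E[z^2t_f],
\]
and likewise for $g$. It follows that $(X_f-X_g)^2\leq4S\,\E[z^2t]$ and
$|X_fX_g|\leq(1-v)S\,\E[z^2t]$. Since $z^2-1\in\cH_2$, we also have
$\E[z^2t]\leq T+\sqrt2\|P_2t\|$. With $C=\frac7{13}-\frac7{20}v$, we obtain
\[
\cV_e\leq CS\big(T+\sqrt2\|P_2t\|\big)-q\|P_2t\|^2\leq CST+\frac{C^2S^2}{2q}.
\]
Adding \eqref{oddnear} and expanding in $v$ gives
\[
\cV_o+\cV_e\leq\tfrac7{13}ST+\tfrac{35}{169}S^2+0.3411\,vS(S-T)-0.2176\,v^2S^2 .
\]
Now maximize over $vS\geq0$ and use \eqref{master}.
\end{proof}

\section{A Bound in the Intermediate Range}\label{secmid}

In this section $\ell=\ell_{0.08}$ and $\cE=\cE_{0.08}$. On a slice, define
\[
\cQ=0.7k_1^2+0.138(k_3+1.5k_1)^2,\qquad
w=k_2+0.55k_0=\int k_e\,(x^2-0.45)\,d\mu .
\]
Let $D_\pm=\int\delta_\pm d\mu$ and $D_*=\int\delta_*d\mu$, so that
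$\cE=D_++D_-+D_*$ by \eqref{decomp}.

\begin{lemma}\label{oddlem}
Let $\epsilon=\min(0.02\tau^2,0.047)$ and $b=\min(0.185,0.405I(\tau))$. Then
\[
\cQ-1.08\cE\leq\min\big(\epsilon-0.16D_+-0.47D_-,\ b-1.08(D_++D_-)\big).
\]
\end{lemma}

\begin{proof}
Put $z=x^2/2$, so that $x\,d\mu=e^{-z}dz$. Then $k_1=\int k_oe^{-z}dz$ and
$\cQ=0.7k_1^2+0.552j^2$, where $j=\int k_o(z-\frac34)e^{-z}dz$. The functions
$1$ and $z-\frac34$ are orthogonal for the weight $(1+2e^{-z})e^{-z}$, with
squared norms $2$ and $\frac{11}8$. Bessel's inequality for $k_o/(1+2e^{-z})$
gives
\begin{equation}\label{bessel}
\cQ\leq0.3205k_1^2+\int\omega k_o^2\,x\,d\mu,\qquad
\omega=\frac{0.759}{1+2e^{-z}} .
\end{equation}
Note that $\omega\leq0.759$ and $\omega\leq0.253(1+\frac38x^2)$.

\smallskip
\noindent\textbf{Step 1: the bound involving $b$.}
We have $k_1^2\leq\int k_o^2x\,d\mu$ and $k_o^2\leq\frac14+1_\Omega$. Also
$\int\omega x\,d\mu=0.3795\log3$. So \eqref{bessel} gives
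$\cQ\leq0.185+1.08D_*$.

Next, $1$ and $z-1$ are orthonormal for $e^{-z}dz$. In this basis $\cQ$ has
largest eigenvalue less than $0.81$, so $\cQ\leq0.81\int k_o^2x\,d\mu$. We have
$k_o^2\leq\frac12(1-(k_e)_+)+1_\Omega$ and
$\int(1-(k_e)_+)d\mu\leq\int_\tau^\infty d\mu$. By rearrangement,
$\int(1-(k_e)_+)x\,d\mu\leq I(\tau)$. Hence $\cQ\leq0.405I(\tau)+0.81D_*$.

\smallskip
\noindent\textbf{Step 2: the bound involving $\epsilon$.}
By Lemma \ref{k1lem}, the first term in \eqref{bessel} is at most $0.481\cE_0$.
Let $\delta^0$ be the density of $\cE_0$ in \eqref{decomp}. Put
\[
\vartheta(x)=0.1265x(1+\tfrac38x^2),\qquad\tilde\ell=0.92\ell-0.481x .
\]
We claim that, pointwise,
\[
0.481\delta^0+x\omega k_o^2\leq0.92\delta_++0.61\delta_-+1.08\delta_*
+\tfrac12\big(\vartheta-|\tilde\ell-\tilde\ell(\tau)|\big)_+ .
\]
This is clear when $k_o=0$. When $k_e=\frac12$, it follows from
$x\omega\leq2\vartheta$. When $k_e=-\frac12$, it follows from
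$0.481x+\vartheta\leq0.61\ell$. On $\Omega$, it follows from
$0.481x+x\omega\leq1.08\ell$.

It remains to show that the last term has integral at most $\epsilon$. Let
$u=\tau^2$. For $x>\tau$,
\[
\vartheta(x)-|\tilde\ell(x)-\tilde\ell(\tau)|
\leq\vartheta(\tau)-0.3125(1+u/4)(x-\tau).
\]
For $x<\tau$ the left side is negative unless $x\geq0.77\tau$, and then it is at
most $\vartheta(\tau)-0.5655(1+u/2)(\tau-x)$. So the integral is at most
\[
\frac{0.1265^2}4\,u\,(1+\tfrac38u)^2
\left[\frac{e^{-u/2}}{0.3125(1+u/4)}+\frac{e^{-0.296u}}{0.5655(1+u/2)}\right].
\]
Both $(1+u/4)e^{u/2}$ and $(1+u/2)e^{0.296u}$ are at least $(1+\frac38u)^2$, so
this is at most $0.02u$. It is also at most
\[
0.01281\,u(1+\tfrac9{16}u)e^{-u/2}+0.00708\,u(1+\tfrac9{32}u)e^{-0.296u}.
\]
Maximizing the four terms separately bounds this by $0.047$.
\end{proof}

\begin{lemma}\label{slicelem}
On every slice,
\begin{equation}\label{sliceineq}
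\cQ+0.3915w^2-1.08\cE\leq0.022+0.0864\Sigma(\tau).
\end{equation}
\end{lemma}

\begin{proof}
We use $\int(0.45-x^2)_+d\mu<0.1927$ and $|w|\leq\int|x^2-0.45|d\mu<1.075$.

\smallskip
\noindent\textbf{Case 1: $w\leq0$.}
We have $-w\leq0.1927+\int(x^2-0.45)_+(k_e)_-d\mu$. Moreover $x^2\leq1.77\ell$
and $\int(x^2-0.45-1.3\ell)_+d\mu<0.043$. Hence
\[
-w\leq\min(0.1927+1.77D_-,\ 0.236+1.3D_-,\ 1.075).
\]
This implies
\[
0.3915w^2\leq0.0146+\max(0.47D_-,\ 1.08D_--0.185).
\]
By convexity it is enough to check this at $D_-=0$ and at the three breakpoints
$D_-=0.092\ldots$, $0.303\ldots$, $0.645\ldots$. By Lemma \ref{oddlem}, the left
side of \eqref{sliceineq} is then at most $\epsilon+0.0146$. This suffices,
because $\epsilon-0.0864\Sigma(\tau)<0.006$ for all $\tau$. (The maximum is near
$\tau=0.8$, where $0.0864\tau^2I(\tau)=0.04$.)

\smallskip
\noindent\textbf{Case 2: $w\geq0$.}
Let $r=0.55\int_0^\tau d\mu-\tau I(\tau)$, the value of $w$ for the strip. The
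function $k_e-1_{x<\tau}$ has integral zero, so
\[
w-r=\int(x^2-\tau^2)(k_e-1_{x<\tau})\,d\mu\leq\kappa D_+
\]
for any $\kappa\geq\sup_x(x^2-\tau^2)/(\ell(x)-\ell(\tau))$. With $c=0.08$, the
reciprocal of this supremum is at least
$2\sqrt{c(1+c\tau^2)}-c\tau\geq\sqrt{3c}$. So we may take $\kappa=1.8$ for
$\tau\leq0.1$, $\kappa=1.85$ for $\tau\leq0.3$, and $\kappa=2.042$ in general.
Since $k_e\leq1$, we also have
\[
w\leq0.55\sqrt{\pi/2}+0.45\int_\tau^\infty d\mu .
\]
Thus $w\leq\bar w$, where $\bar w=1.075$ in general, $\bar w=0.869$ for
$\tau\geq1$, and $\bar w=0.71$ for $\tau\geq2.1$.

By Lemma \ref{oddlem}, the left side of \eqref{sliceineq} is at most
\[
0.3915w^2+\min\big(\epsilon-0.16(w-r)_+/\kappa,\ b-1.08(w-r)_+/\kappa\big).
\]
This remains an upper bound if $\epsilon$, $b$ or $r$ is increased. It is a
piecewise convex function of $w\in[0,\bar w]$. Examining the endpoints and
breakpoints, we find that it is at most the largest of
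\begin{align*}
G_1&=\epsilon+0.3915r_+^2,\\
G_2&=\tfrac{27}{23}\epsilon-\tfrac4{23}b
+0.3915\big(r+\kappa(b-\epsilon)/0.92\big)^2,\\
G_3&=b+0.3915\bar w^2-1.08(\bar w-r)/\kappa .
\end{align*}
Table \ref{tab2} bounds these for $\tau\leq2.1$. On each interval, $\epsilon$ is
replaced by its value at the right endpoint, and the right side of
\eqref{sliceineq} by its value at the left endpoint. In the first four rows we
use $b=0.185$ and the upper bounds $0$, $-0.044$, $-0.124$, $-0.053$ for $r$. In
the other rows we use $b=0.405I(\tau)$. For $\theta\geq0$ we have
$(r+\theta I)'=(\tau^2-\theta\tau-0.45)I$. So on each interval $r+\theta I$ is
largest at an endpoint, and only values at endpoints are needed.

\begin{table}[ht]
\small
\begin{tabular}{l|lll|l}
$\tau$&$G_1\leq$&$G_2\leq$&$G_3\leq$&$0.022+0.0864\Sigma\geq$\\ \hline
$[0,0.1]$&0.001&0.020&0&0.022\\
$[0.1,0.3]$&0.002&0.012&0&0.022\\
$[0.3,1]$&0.020&0.015&0.004&0.022\\
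$[1,1.2]$&0.029&0.036&0&0.0375\\
$[1.2,1.3]$&0.034&0.0469&0.009&0.0501\\
$[1.3,1.4]$&0.041&0.0556&0.016&0.0578\\
$[1.4,1.5]$&0.050&0.0658&0.026&0.0663\\
$[1.5,1.6]$&0.059&0.0744&0.039&0.0755\\
$[1.6,1.7]$&0.068&0.0825&0.052&0.0852\\
$[1.7,1.8]$&0.079&0.0912&0.067&0.0951\\
$[1.8,1.9]$&0.092&0.1004&0.082&0.1052\\
$[1.9,2]$&0.106&0.1098&0.096&0.1150\\
$[2,2.1]$&0.121&0.1192&0.110&0.1246
\end{tabular}
\medskip
\caption{Bounds for Case 2 of Lemma \ref{slicelem}.}\label{tab2}
\end{table}

Finally let $\tau\geq2.1$. Since $w\leq0.71$, the second entry of the minimum
gives the bound $0.405I(\tau)+0.3915r^2+0.0005$. Here
$0.433\leq r\leq0.55\sqrt{\pi/2}-\tau I(\tau)$, so
$0.3915r^2\leq0.1861-0.439\tau I(\tau)$. It remains to check that
\[
(0.5778-0.439\tau+0.0864\tau^2)I(\tau)\leq0.0082 .
\]
On $[2.1,3]$ the quadratic is below $0.04$ and $I(\tau)<0.111$. For $\tau\geq3$
the left side is below $0.001$.
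\end{proof}

\begin{prop}\label{midprop}
With $\eta_0=0.0864\cdot\frac{30}7=0.370285\ldots$, we have
\[
\cV\leq\mathsf M:=0.879004+(T-0.3304)^2-\tfrac7{60}(\eta-\eta_0)^2 .
\]
\end{prop}

\begin{proof}
Apply \eqref{revcs} to $\cV_o$ with $\lambda=1.5$ and to $\cV_e$ with
$\lambda=0.55$. Then \eqref{master} gives
$\cV\leq N+q\rho^2+\E[\cQ+0.3915w^2]$. By Lemma \ref{slicelem}, \eqref{cost} and
Lemma \ref{thetalem},
\[
\cV\leq N+1.08(T+0.08S)+0.022+0.7(1-U^2)-1.08(1-U).
\]
The last two terms sum to at most $0.32^2/2.8$. Substitute $S=\eta-1+3T$ and
complete the squares.
\end{proof}

\section{Proof of Main Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By \eqref{klb}, it suffices to show that $\cV\leq0.8854$.

\smallskip
\noindent\textbf{Case 1: $T\geq0.422$.}
Proposition \ref{farprop} gives $\cV\leq0.7+0.55437\cdot0.578^2<0.8853$.

\smallskip
\noindent\textbf{Case 2: $0.41\leq T\leq0.422$.}
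We have $\cV\leq0.2\mathsf F+0.8\mathsf M$. The terms involving $\eta$
contribute at most $-\frac7{60}\cdot0.16\eta_0^2<-0.0025$. The rest is convex in
$T$ and is below $0.887$ at both endpoints. So $\cV<0.8845$.

\smallskip
\noindent\textbf{Case 3: $0.251\leq T\leq0.41$.}
Proposition \ref{midprop} gives $\cV\leq0.879004+0.0796^2<0.88535$.

\smallskip
\noindent\textbf{Case 4: $T\leq0.251$ and $S\geq0.475-T$.}
Now $\eta\geq1.475-4T>\eta_0$, so Proposition \ref{midprop} gives
\begin{equation}\label{case4}
\cV\leq0.84579+0.37027T-0.86666T^2<0.88535 .
\end{equation}

\smallskip
\noindent\textbf{Case 5: $T\leq0.251$ and $S\leq0.475-T$.}
By Proposition \ref{nearprop} and \eqref{theta1},
$\cV\leq\mathsf L(T,S)+q(T-\frac14)_+^2$, where
\[
\mathsf L(T,S)=0.7+0.3(1-T)^2-\tfrac7{60}(1-3T+S)^2+\tfrac7{13}ST
+\tfrac{35}{169}S^2+0.134(S-T)_+^2 .
\]
The extra term is below $10^{-6}$, and it vanishes for $T\leq\frac14$. The
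function $\mathsf L$ is convex in $S$, and
\begin{align}
\mathsf L(T,0)&=\tfrac{53}{60}+0.1T-0.75T^2,\label{left}\\
\mathsf L(T,0.475-T)&\leq0.82314+0.5811T-1.362T^2<0.8852 .\label{right}
\end{align}
If $T\geq0.11$, then \eqref{left} is below $0.8853$ and we are done.

If $T\leq0.11$, then \eqref{theta2} gives the further bound
\[
\cV\leq\mathsf L^*(T,S):=\mathsf L(T,S)+\tfrac76(0.15S-0.44T^2+0.94T^3),
\]
which is also convex in $S$. We use $\mathsf L^*$ for $S\leq2.6T^2$, and
$\mathsf L$ for $S\geq2.6T^2$. In view of \eqref{right}, it remains to bound
\begin{align*}
\mathsf L^*(T,0)&\leq\tfrac{53}{60}+0.1T-1.2633T^2+1.1T^3,\\
\mathsf L^*(T,2.6T^2)&\leq\tfrac{53}{60}+0.1T-1.415T^2+4.39T^3,\\
\mathsf L(T,2.6T^2)&\leq\tfrac{53}{60}+0.1T-1.3566T^2+3.29T^3 .
\end{align*}
On $[0,0.11]$ these cubics are largest near $T=0.0419$, $0.0446$ and $0.0438$,
respectively. Each maximum is below $\frac{53}{60}+0.00206<0.8854$.
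\end{proof}

\begin{proof}[Proof of Theorem \ref{exactthm}]
Since $R_{2/3}=\frac{20}{21}R_q+\frac1{21}P_1$, we have
\[
\nu^{-2}\langle f,R_{2/3}g\rangle\leq\tfrac{20}{21}\cV+\tfrac1{21}(1-T)^2 .
\]
If $T\geq0.021$, the right side is at most $\frac89$ because $\cV\leq0.8854$. If
$T\leq0.021$, then the polynomials in \eqref{case4} and \eqref{right} are both
smaller than \eqref{left}. So Cases 4 and 5 give $\cV\leq\mathsf L(T,0)$, and the
right side is at most $\frac89-\frac23T^2$. Thus
$\|R_{2/3}\|_{\infty\to1}\leq\frac89\nu^2$. Also $\|R_0\|_{\infty\to1}=\nu^2$.
Convexity in $\beta$ gives the upper bound on $[0,\frac23]$, and half spaces
attain it.

For the converse we use a limiting scheme of the kind studied in
\cite{S26,HJM}. Let $0<b<1$, let $G_{3,N}$ be as in the proof of Corollary
\ref{chaoscor}, and set
\[
f=\sgn\big(\sqrt b\,x+\sqrt{1-b}\,G_{3,N}\big),\qquad
g=\sgn\big(\sqrt b\,x-\sqrt{1-b}\,G_{3,N}\big).
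\]
By the central limit theorem, for each $s\in(-1,1)$,
\[
\sum_js^j\langle f,P_jg\rangle\longrightarrow
\tfrac2\pi\arcsin\big(bs-(1-b)s^3\big)\qquad\text{as }N\to\infty .
\]
These power series are bounded by $1$ on the unit disc, so their coefficients
converge by Vitali's theorem. Hence
\begin{equation}\label{ceiling}
\|R_\beta\|_{\infty\to1}\geq\tfrac2\pi\big(b+\beta(1-b-b^3/6)\big).
\end{equation}
At $b=1$ the bracket equals $1-\beta/6$ and has derivative $1-\frac32\beta$. So
half spaces are not optimal when $\beta>\frac23$.
\end{proof}

Taking $b=0.88462\ldots$, the root of $b+b^3/6=1$, in \eqref{ceiling} shows that
$1/\|R_\beta\|_{\infty\to1}<1.7757$ for every $\beta$, as claimed in the
introduction.

\end{document}
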